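\documentclass[12pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{\textsc{Ideals and the laws of normal subgroups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

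\hrule
\vspace{.7em}
{\small
\noindent\textbf{Abstract.} The ideals of categorical algebra are modelled on normal subgroups, and are known to share some of their lattice identities, such as the modular and Arguesian laws. We prove that in the Barr-exact Mal'tsev context they share all of them. A lattice identity which holds for the normal subgroups of every group holds for the equivalence relations on every object of a regular Mal'tsev category. It also holds for the congruences of every algebra in a congruence modular variety, so that groups generate the largest modular congruence variety. This is not a consequence of permutability: we give an identity in ten variables which holds for normal subgroups and fails in a finite lattice of permuting equivalence relations. Nor does it come from a forgetful functor to groups: we construct a finite loop whose lattice of normal subloops cannot be embedded in the lattice of normal subgroups of any group.\par}
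\vspace{.7em}
\hrule

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The normal subgroups of a group, the ideals of a ring and the submodules of a module form lattices, and much elementary structure theory depends only on the identities which these lattices satisfy. The best known is Dedekind's modular law, the lattice-theoretic counterpart of Noether's second isomorphism theorem. There are many others, beginning with the Arguesian law of \cite{Jonsson}, and no finite list implies them all (\cite{Freese}). We call an identity satisfied by the normal subgroups of every group a \emph{law of normal subgroups}.

Categorical algebra seeks to carry this kind of structure theory beyond groups. Semi-abelian categories (\cite{JMT}) do so in the pointed case, and ideally exact categories (\cite{IDE}) cover examples such as unital rings. Mantovani and Messora (\cite{MM}) have recently introduced the wider classes of \emph{prohomological} and \emph{pronormal} categories. They show that each object of such a category has an intrinsic poset of \emph{ideals}, and they obtain isomorphism theorems by reflecting known results along a regular conservative functor to a pointed category. If the category is Barr-exact and the functor can be chosen to take values in groups, then its ideals inherit every law of normal subgroups. The axioms, however, do not provide such a functor. What they provide, in the prohomological case, is that equivalence relations permute.

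The comparison between normal subgroups and permuting equivalence relations goes back to J\'onsson (\cite{Jonsson}). Let $\mathcal A$, $\mathcal N$ and $\mathcal L$ be the classes of lattices representable, respectively, by subgroups of an abelian group, by normal subgroups of a group, and by permuting equivalence relations. Then
\[
\mathcal A\subseteq\mathcal N\subseteq\mathcal L\subseteq\{\text{Arguesian lattices}\}.
\]
Haiman (\cite{Haiman}) proved that the last inclusion is proper. Kiss and P\'alfy (\cite{KP}) did the same for the first, and P\'alfy and Szab\'o (\cite{PS}) separated $\mathcal A$ from $\mathcal N$ by an identity. See \cite{Herrmann} for a recent discussion of such classes. In a parallel development, Freese and J\'onsson (\cite{FJ}) discovered that if the congruence lattices of a variety are modular, then they are Arguesian. Further identities with this property were found in \cite{FHH,Freese}; see also \cite{FL}. To our knowledge, the literature contains no description of all such identities, even for Mal'tsev varieties, and does not decide whether the middle inclusion above is proper.

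This leaves two questions. Which laws of normal subgroups hold for ideals and congruences in general? And can those which do hold be explained by permutability, or by a forgetful functor to groups? The answer to the first is that \emph{every law of normal subgroups holds for the equivalence relations in every regular Mal'tsev category and in every congruence modular variety}. The identities forced on the congruence lattices of a variety by the modular law are therefore exactly those which hold for groups. The answer to the second question is negative on both counts.

In Section~\ref{sec:transfer} we prove a transfer principle for sequences of sets connected by approximate Mal'tsev operations. Its combinatorial core adapts the \emph{Catalan terms} introduced by Brakensiek, Guruswami, Jansen, Lagerkvist and Wahlstr\"om (\cite{BGJLW}) in the study of constraint satisfaction problems.

In Section~\ref{sec:maltsev} we apply this principle to regular Mal'tsev categories, and hence to the ideals of Barr-exact prohomological categories (Theorem~\ref{thm:maltsev} and Corollary~\ref{cor:ideals}). In Section~\ref{sec:modular} we treat congruence modular varieties, including the pronormal ones (Theorem~\ref{thm:modular}). There is no Mal'tsev term in this case, and we use commutator theory to construct substitutes for one on finite subsets.

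The last two sections concern the second question. In Section~\ref{sec:permuting} we separate $\mathcal N$ from $\mathcal L$ by an explicit identity (Theorem~\ref{thm:permuting}). In Section~\ref{sec:loop} we construct a finite loop whose lattice of normal subloops does not belong to $\mathcal N$ (Theorem~\ref{thm:loop}). It follows that our transfer theorems cannot be extended from identities to quasi-identities.

\section{A transfer principle for lattice identities}
\label{sec:transfer}

We write lattice identities in the form $p\le q$, where $p$ and $q$ are lattice terms in $r$ variables; an equation amounts to two such inequalities. The lattice of equivalence relations on a set $Y$ is denoted by $\Eq(Y)$. The lattice $\Nor(G)$ of normal subgroups of a group $G$ is identified with the sublattice of $\Eq(G)$ formed by the congruences.

An \emph{$r$-set} is a set $Y$ equipped with equivalence relations $\equiv_1,\dots,\equiv_r$. Its subsets and finite powers are $r$-sets, with the restricted and the componentwise relations. A map of $r$-sets is \emph{compatible} if it preserves each $\equiv_i$. For a lattice term $t$, we denote by $t^Y$ the value $t(\equiv_1,\dots,\equiv_r)$, computed in $\Eq(Y)$.

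\begin{lemma}
\label{lem:terms}
Let $t$ be a lattice term in $r$ variables.
\begin{enumerate}[(1)]
\item A compatible map $Y\to Y'$ sends pairs in $t^Y$ to pairs in $t^{Y'}$.
\item If $(a,b)\in t^Y$, then $(a,b)\in t^S$ for some finite $S\subseteq Y$ containing $a$ and $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims follow by induction on $t$, since meets are intersections and a pair lies in a join precisely when it is connected by a finite chain of pairs from the two relations. For (2), take the union of the finitely many subsets given by the induction hypothesis and apply (1) to their inclusions.
\end{proof}

The following structure is what our two applications have in common.

\begin{definition}
A \emph{Mal'tsev tower} is a sequence of non-empty $r$-sets $Y_0,Y_1,\dots$ together with compatible maps $f_k\colon Y_k\to Y_{k+1}$ and $m_k\colon Y_k^3\to Y_{k+1}$ such that
\[
m_k(x,y,y)=f_k(x)=m_k(y,y,x)\qquad\text{for all }x,y\in Y_k.
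\]
We write $f^{(k)}=f_{k-1}\cdots f_0\colon Y_0\to Y_k$.
\end{definition}

No relation between $m_k$ and $m_{k+1}$ is required. Even so, words of bounded odd length can be evaluated in a tower in such a way that adjacent equal letters cancel.

\begin{lemma}
\label{lem:cancel}
Given a Mal'tsev tower and an odd $n\ge1$, there exist $k\ge0$ and compatible maps $c_j\colon Y_0^j\to Y_k$, for $j=1,3,\dots,n$, such that $c_1=f^{(k)}$ and
\begin{equation}
\label{eq:cancel}
c_j(x_1,\dots,x_j)=c_{j-2}(x_1,\dots,x_{i-1},x_{i+2},\dots,x_j)\qquad\text{whenever }x_i=x_{i+1}.
\end{equation}
\end{lemma}
\begin{proof}
For $n=1$ take $k=0$. Let $n\ge3$, and suppose that $c_1,\dots,c_{n-2}$ have been constructed, with values in $Y_k$. For $1\le i<n$, let $F_i\subseteq Y_0^n$ be defined by $x_i=x_{i+1}$, and let $\rho_i\colon Y_0^n\to F_i$ replace the coordinate $x_{i+1}$ by $x_i$. Then $\rho_i$ is compatible, fixes $F_i$ pointwise, and maps $F_l$ into itself for every $l<i$.

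Define $b_1\colon F_1\cup\dots\cup F_{n-1}\to Y_k$ on $F_i$ by deleting the coordinates $i$ and $i+1$ and applying $c_{n-2}$. This is unambiguous. Indeed, on $F_i\cap F_{i+1}$ the two deletions give the same tuple, and on $F_i\cap F_l$ with $|i-l|\ge2$ both values are equal, by \eqref{eq:cancel}, to the value of $c_{n-4}$ after the two deletions. Set $b_{i+1}=f_{k+i-1}b_i$. All the composites $b_i\rho_l$ are compatible.

We now define compatible maps $h_i\colon Y_0^n\to Y_{k+i-1}$, for $1\le i<n$, by
\[
h_1=b_1\rho_1,\qquad
h_{i+1}(x)=m_{k+i-1}\bigl(h_i(x),\,h_i(\rho_{i+1}x),\,b_i(\rho_{i+1}x)\bigr).
\]
We claim that $h_i=b_i$ on $F_1\cup\dots\cup F_i$. This is clear for $i=1$; assume it for $i$. If $x\in F_{i+1}$, the first two arguments above coincide, and $h_{i+1}(x)=f_{k+i-1}b_i(x)=b_{i+1}(x)$. If $x\in F_l$ with $l\le i$, then $\rho_{i+1}x\in F_l$, so the last two arguments coincide, and $h_{i+1}(x)=f_{k+i-1}h_i(x)=b_{i+1}(x)$. This proves the claim.

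It remains to take $c_n=h_{n-1}$ and to compose $c_1,\dots,c_{n-2}$ with $f_{k+n-3}\cdots f_k$.
\end{proof}

\begin{theorem}
\label{thm:transfer}
For a lattice identity $p\le q$ in $r$ variables, the following are equivalent.
\begin{enumerate}[(1)]
\item It is a law of normal subgroups.
\item For every Mal'tsev tower and every $(a,b)\in p^{Y_0}$, there exists $k$ such that $(f^{(k)}(a),f^{(k)}(b))\in q^{Y_k}$.
\end{enumerate}
\end{theorem}
\begin{proof}
To deduce (1) from (2), take for every $Y_k$ a given group with $r$ congruences, for $f_k$ the identity, and $m_k(x,y,z)=xy^{-1}z$.

Assume (1). Let $W$ be the group generated by $Y_0$ subject to the relations $x^2=1$, for $x\in Y_0$. Each element of $W$ is represented by a unique \emph{reduced} word, that is, a word without adjacent equal letters. It is obtained from any other word representing that element by repeatedly deleting pairs of adjacent equal letters. For each $i$, choose $\sigma_i\colon Y_0\to Y_0$ sending every $\equiv_i$-class to one of its own elements, and extend $\sigma_i$ to an endomorphism of $W$. We regard $W$ as an $r$-set, with $g\equiv_i g'$ if and only if $\sigma_i(g)=\sigma_i(g')$.

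These relations are congruences of $W$, and the inclusion $Y_0\to W$ is compatible. Hence $(a,b)\in p^W\subseteq q^W$. By Lemma~\ref{lem:terms}, $(a,b)\in q^S$ for a finite $S\subseteq W$. Apply Lemma~\ref{lem:cancel} to an odd $n$ bounding the lengths of the reduced words of the elements of $S$. Define $c\colon S\to Y_k$ by
\[
c(g)=c_j(x_1,\dots,x_j)
\]
if the reduced word $x_1\cdots x_j$ of $g$ has odd length, and send all elements of even length to one fixed element of $Y_k$.

We show that $c$ is compatible. If $g\equiv_i g'$, their lengths have the same parity, so we may assume that both are odd. Then
\[
c(g)\equiv_i c_j(\sigma_i x_1,\dots,\sigma_i x_j).
\]
By \eqref{eq:cancel}, the right-hand side depends only on the reduced word of $\sigma_i(g)$. The same applies to $g'$, and so $c(g)\equiv_i c(g')$. Lemma~\ref{lem:terms} now gives $(c(a),c(b))\in q^{Y_k}$, which is the required conclusion because $c_1=f^{(k)}$.
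\end{proof}

\begin{remark}
For a single set with a Mal'tsev operation, operations satisfying \eqref{eq:cancel} are the Catalan terms of \cite{BGJLW}. They are used there, together with groups generated by involutions, to compare Mal'tsev extensions and group extensions of relations. The recursion in Lemma~\ref{lem:cancel} is of the kind used to fill horns in simplicial groups and Mal'tsev algebras (see \cite{CKP}).
\end{remark}

\section{Regular Mal'tsev categories}
\label{sec:maltsev}

Recall from \cite{CLP,CKP} that a regular category is a \emph{Mal'tsev category} if every relation $D$ in it is difunctional: whenever $(\alpha,\beta)$, $(\alpha',\beta)$ and $(\alpha',\beta')$ are generalised elements of $D$, so is $(\alpha,\beta')$. The equivalence relations on an object $X$ then form a (possibly large) lattice $\Eq(X)$, in which the join of two relations is their composite.

\begin{theorem}
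\label{thm:maltsev}
For a lattice identity, the following are equivalent.
\begin{enumerate}[(1)]
\item It is a law of normal subgroups.
\item It holds in $\Eq(X)$ for every object $X$ of every regular Mal'tsev category.
\end{enumerate}
\end{theorem}
\begin{proof}
Groups form a regular Mal'tsev category, so (2) implies (1). Conversely, let $p\le q$ be a law of normal subgroups and let $R=(R_1,\dots,R_r)$ be equivalence relations on $X$. Each $\Hom(T,X)$ is an $r$-set, with $x\equiv_i y$ if and only if $(x,y)$ factors through $R_i$. Precomposition with any morphism $T'\to T$ is compatible.

\begin{enumerate}[Step 1., leftmargin=*]
\item Let $t$ be a lattice term and let $a,b\colon T\to X$. If $(a,b)\in t^{\Hom(T,X)}$, an immediate induction shows that $(a,b)$ factors through $t(R)$. Conversely, if $(a,b)$ factors through $t(R)$, then $(ae,be)\in t^{\Hom(T',X)}$ for some regular epimorphism $e\colon T'\to T$. This is again proved by induction. For a meet, apply the induction hypothesis twice and compose the two regular epimorphisms. For a join $t_1\vee t_2$, the relation $t(R)$ is the composite of $t_1(R)$ and $t_2(R)$. After precomposition with a regular epimorphism there is thus an intermediate element between $a$ and $b$, and we apply the induction hypothesis to the two resulting pairs in turn.

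\item Let $Y\subseteq\Hom(T,X)$ be finite. We construct a regular epimorphism $e\colon T'\to T$ and a compatible map $m\colon Y^3\to\Hom(T',X)$ such that
\begin{equation}
\label{eq:approx}
m(x,y,y)=xe=m(y,y,x)\qquad\text{for all }x,y\in Y.
\end{equation}
For each $i$ and each pair $s\equiv_i s'$ in $Y^3$, pull $R_i$ back along the projection $X^{Y^3}\to X\times X$ onto the coordinates $s$ and $s'$. Let $M$ be the intersection of these finitely many subobjects. A morphism $T'\to M$ is then the same as a compatible map $m\colon Y^3\to\Hom(T',X)$. Let $D$ be the image of the morphism $M\to X^{Y^2}\times X^{Y^2}$ which sends $m$ to the pair of families
\[
\bigl(m(x,y,y)\bigr)_{(x,y)\in Y^2},\qquad \bigl(m(y,y,x)\bigr)_{(x,y)\in Y^2}.
\]
Let $\alpha,\beta\colon T\to X^{Y^2}$ have components $x$ and $y$, respectively, at $(x,y)$. The three projections $Y^3\to Y$ are compatible, and they show that $(\alpha,\beta)$, $(\beta,\beta)$ and $(\beta,\alpha)$ factor through $D$. By difunctionality, so does $(\alpha,\alpha)$. Pulling back the regular epimorphism $M\to D$ along this factorisation yields $e$ and $m$ satisfying \eqref{eq:approx}.

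\item Apply Step~1 and Lemma~\ref{lem:terms} to the two projections of $p(R)$. We obtain a regular epimorphism $T_0\to p(R)$, with components $a,b\colon T_0\to X$, and a finite $Y_0\subseteq\Hom(T_0,X)$ such that $(a,b)\in p^{Y_0}$. Repeated use of Step~2, with $Y_{k+1}=m_k(Y_k^3)$, gives a Mal'tsev tower in which $f_k$ is precomposition with a regular epimorphism $T_{k+1}\to T_k$. By Theorem~\ref{thm:transfer} and Step~1, the composite $T_k\to p(R)\to X\times X$ factors through $q(R)$ for some $k$. Its image is $p(R)$, and therefore $p(R)\le q(R)$.\qedhere
\end{enumerate}
\end{proof}

A category is \emph{prohomological} if it is regular and protomodular and has an initial object $0$ such that $0\to1$ is a regular epimorphism. The ideals of an object $X$ may be defined as the spans $0\leftarrow H\to X$ obtained by pulling back some morphism $X\to X'$ along $0\to X'$. By \cite[Section~5]{MM}, every ideal arises from a regular epimorphism, and every regular epimorphism is the pushout of its ideal. The poset of ideals of $X$ is consequently isomorphic to the poset of kernel pairs on $X$.

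\begin{corollary}
\label{cor:ideals}
In a Barr-exact prohomological category, and in particular in an ideally exact or semi-abelian category, the ideals of any object form a lattice satisfying every law of normal subgroups.
\end{corollary}
\begin{proof}
A finitely complete protomodular category is a Mal'tsev category (\cite[Section~3.1]{BB}), and in a Barr-exact category every equivalence relation is a kernel pair.
\end{proof}

\begin{remark}
Exactness cannot be omitted from Corollary~\ref{cor:ideals}. In the homological category of Banach spaces and bounded linear maps the ideals are the closed subspaces, and those of an infinite-dimensional Hilbert space do not satisfy the modular law.
\end{remark}

\begin{remark}
Step~2 is a finite form of the approximate Mal'tsev operations of Bourn and Z.~Janelidze (\cite{BJ}). These also underlie Jacqmin's embedding theorem (\cite{Jacqmin}), which reduces a wider class of statements about regular Mal'tsev categories to one specially constructed essentially algebraic category. For lattice identities, Theorem~\ref{thm:maltsev} allows this category to be replaced by the category of groups.
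\end{remark}

\section{Congruence modular varieties}
\label{sec:modular}

We now replace permutability by the modular law alone. A variety is \emph{congruence modular} if the congruence lattice $\Con(A)$ of each of its algebras is modular. A \emph{polynomial} of $A$ is a term operation with parameters from $A$. Polynomials preserve all congruences, and every polynomial of a quotient of $A$ is induced by one of $A$.

We use the following facts about the commutator of congruences in a congruence modular variety (\cite[Chapters~3--5]{FM}).
\begin{enumerate}[(C1)]
\item The commutator is monotone and $[\alpha,\beta]\le\alpha\wedge\beta$. Moreover, $[\alpha,\beta]\le\psi$ if and only if $[(\alpha\vee\psi)/\psi,(\beta\vee\psi)/\psi]=0$ in $A/\psi$.
\item If $[\mu,\mu]=0$, then for every polynomial $t$ and all tuples $\mathbf x\mathrel\mu\mathbf x'$ and $\mathbf y\mathrel\mu\mathbf y'$, the equality $t(\mathbf y,\mathbf x)=t(\mathbf y,\mathbf x')$ implies $t(\mathbf y',\mathbf x)=t(\mathbf y',\mathbf x')$.
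\item There is a term $d$, called a \emph{difference term}, which satisfies the identity $d(x,x,y)=y$, and satisfies $d(x,y,y)=x$ whenever $x\mathrel\mu y$ and $[\mu,\mu]=0$.
\end{enumerate}

\subsection*{Local Mal'tsev polynomials}

Throughout this subsection $A$ belongs to a congruence modular variety, and $B=A/\psi$ is a quotient having a least non-zero congruence $\mu$, with $[\mu,\mu]=0$. Let $\nu$ be the \emph{centraliser} of $\mu$. It consists of the pairs $(y,y')\in B^2$ such that
\begin{equation}
\label{eq:centraliser}
t(y,\mathbf x)=t(y,\mathbf x')\iff t(y',\mathbf x)=t(y',\mathbf x')
\end{equation}
for all polynomials $t$ of $B$ and all tuples $\mathbf x\mathrel\mu\mathbf x'$. This is an equivalence relation preserved by unary polynomials, and hence a congruence. By (C2), $\mu\le\nu$.

We call a pair of elements of $A$ \emph{critical} if their images in $B$ are distinct and $\mu$-related. We call a subset of $A$ \emph{central} if its image lies in a single $\nu$-class.

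\begin{lemma}
\label{lem:central}
Let $Y\subseteq A$ be finite and let $(a,b)$ be a critical pair of elements of $Y$. There is a unary polynomial $f$ of $A$ such that $(f(a),f(b))$ is critical and $f(Y)$ is central.
\end{lemma}
\begin{proof}
The statement only concerns images in $B$, so we work in $B$. It suffices to find, for each $z$ with $(a,z)\notin\nu$, a unary polynomial $f$ such that
\[
f(z)=f(a)\ne f(b).
\]
Indeed, $f(Y)$ then has fewer elements outside the $\nu$-class of $f(a)$ than $Y$ has outside the $\nu$-class of $a$, provided that $z\in Y$, and we may iterate.

The pairs $(g(a),g(b))$, with $g$ a unary polynomial, form a reflexive subalgebra of $B^2$ contained in $\mu$. By (C3) this relation is symmetric and transitive: applying $d$ to $(x,x),(x,y),(y,y)$ gives $(y,x)$, and applying it to $(x,y),(y,y),(y,y')$ gives $(x,y')$. It is thus a non-zero congruence, and so equals $\mu$. The tuples $\mathbf x,\mathbf x'$ in \eqref{eq:centraliser} are therefore the values at $a$ and $b$ of a tuple of unary polynomials. Since $(a,z)\notin\nu$, we obtain a binary polynomial $t$ and a labelling $\{y_0,y_1\}=\{a,z\}$ such that
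\[
t(y_0,a)=t(y_0,b),\qquad c:=t(y_1,a)\ne t(y_1,b)=:e.
\]
Note that $c\mathrel\mu e$. Set
\[
s(y,x)=d\bigl(t(y,x),t(y,a),c\bigr),\qquad f(x)=d\bigl(s(x,x),s(z,x),c\bigr).
\]
By (C3), $s(y,a)=c$ for every $y$, while $s(y_0,b)=c$ and $s(y_1,b)=e$. In particular, $f(z)=f(a)=c$.

From $s(a,a)=s(b,a)$ and (C2) we get $s(a,b)=s(b,b)$. Hence $f(b)$ is either $d(e,c,c)$ or $d(c,e,c)$. The former equals $e$. If the latter were equal to $c=d(c,c,c)$, then (C2) would give $d(e,e,c)=d(e,c,c)$, that is, $c=e$. In both cases $f(b)\ne c$.
\end{proof}

The equalities in the next lemma hold in $A$ itself, and not merely in $B$.

\begin{lemma}
\label{lem:local}
Let $Y\subseteq A$ be finite and central, and let $(a,b)$ be a critical pair of elements of $Y$. There are a unary polynomial $f$ and a ternary polynomial $m$ of $A$ such that $(f(a),f(b))$ is critical, $m(Y^3)$ is central, and
\[
m(x,y,y)=f(x)=m(y,y,x)\qquad\text{for all }x,y\in Y.
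\]
\end{lemma}
\begin{proof}
Let $C\subseteq A$ be the inverse image of the $\nu$-class which contains the image of $Y$. Since $d$ is idempotent, $C$ is closed under $d$. For $v\in C$, put $g_v(x)=d(x,v,v)$. This polynomial sends any critical pair $(x,x')$ in $C$ to a critical pair. Indeed, suppose that $d(x,v,v)=d(x',v,v)$ in $B$. By \eqref{eq:centraliser} we may replace $v$ by $x$, and (C3) then gives $x=x'$ in $B$.

Consider the pairs of polynomials $(f,m)$ such that
\begin{enumerate}[(i)]
\item $m(y,y,x)=f(x)$ for all $x,y\in Y$;
\item $m(Y^3)\subseteq C$, and hence $f(Y)\subseteq C$;
\item $(f(a),f(b))$ is critical.
\end{enumerate}
One of them is $(\mathrm{id},d)$. Choose one for which the set
\[
E=\{(x,y)\in Y^2\mid m(x,y,y)=f(x)\}
\]
is as large as possible. By (i), $E$ contains the diagonal. Suppose that $(x_0,y_0)\in Y^2\setminus E$. Let $v=f(x_0)$ and $g=g_v$, and define
\[
e(x,y)=d\bigl(m(x,y,y),f(x),v\bigr),\qquad
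m'(x,y,z)=d\bigl(g(m(x,y,z)),e(x,y),v\bigr),
\]
and $f'=g\circ g\circ f$.

If $(x,y)\in E$, then $e(x,y)=v$, and so $m'(x,y,z)=g(g(m(x,y,z)))$ for every $z$. It follows that $(f',m')$ satisfies (i), and that $m'(x,y,y)=f'(x)$ on $E$. Conditions (ii) and (iii) hold by the first paragraph. Finally, $e(x_0,y_0)=g(m(x_0,y_0,y_0))$ and $g(v)=v$, whence
\[
m'(x_0,y_0,y_0)=v=f'(x_0).
\]
This contradicts the choice of $(f,m)$. Therefore $E=Y^2$.
\end{proof}

\subsection*{The largest modular congruence variety}

\begin{theorem}
\label{thm:modular}
For a lattice identity, the following are equivalent.
\begin{enumerate}[(1)]
\item It is a law of normal subgroups.
\item It holds in $\Con(A)$ for every algebra $A$ in every congruence modular variety.
\end{enumerate}
\end{theorem}
\begin{proof}
Groups form a congruence modular variety, so (2) implies (1). Conversely, suppose that a law of normal subgroups $p\le q$ fails at congruences $\theta=(\theta_1,\dots,\theta_r)$ of $A$. Choose $(a,b)\in p(\theta)\setminus q(\theta)$. By Zorn's lemma there is a congruence $\psi\ge q(\theta)$ which is maximal subject to $(a,b)\notin\psi$. Then $A/\psi$ has a least non-zero congruence $\mu$, generated by the image of $(a,b)$.

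Suppose first that $[\mu,\mu]\ne0$. If $\alpha\not\le\psi$ and $\beta\not\le\psi$, then $(\alpha\vee\psi)/\psi$ and $(\beta\vee\psi)/\psi$ both contain $\mu$. By (C1), $[\alpha,\beta]\not\le\psi$, and so $\alpha\wedge\beta\not\le\psi$. The map $\Con(A)\to\{0,1\}$ which takes the value $0$ exactly on the congruences below $\psi$ is therefore a lattice homomorphism. It sends $p(\theta)$ to $1$ and $q(\theta)$ to $0$. Thus $p\le q$ fails in the two-element lattice $\Nor(\Z/2)$, a contradiction.

Suppose now that $[\mu,\mu]=0$, so that the preceding subsection applies and $(a,b)$ is critical. Regard $A$ as an $r$-set by means of $\theta$. As $\Con(A)$ is a sublattice of $\Eq(A)$, we have $(a,b)\in p^Y$ for a finite $Y\subseteq A$. Take $f$ as in Lemma~\ref{lem:central}, and set $Y_0=f(Y)$, $a_0=f(a)$ and $b_0=f(b)$. Then $Y_0$ is central, and $(a_0,b_0)$ is a critical pair belonging to $p^{Y_0}$.

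Repeated use of Lemma~\ref{lem:local}, with $Y_{k+1}=m_k(Y_k^3)$, gives a Mal'tsev tower of finite central subsets of $A$ in which all the pairs $(f^{(k)}(a_0),f^{(k)}(b_0))$ are critical. By Theorem~\ref{thm:transfer}, one of these pairs belongs to $q^{Y_k}\subseteq q(\theta)\subseteq\psi$. But a critical pair does not belong to $\psi$.
\end{proof}

The \emph{congruence variety} of a variety of algebras is the variety of lattices generated by the congruence lattices of its members.

\begin{corollary}
\label{cor:largest}
The congruence variety of groups contains every modular congruence variety. Moreover, the congruence lattice of any algebra in a congruence modular variety is a homomorphic image of a sublattice of $\Nor(G)$, for some group $G$.
\end{corollary}
\begin{proof}
The first claim restates Theorem~\ref{thm:modular}. The second follows from Birkhoff's theorem, since a product $\prod_j\Nor(G_j)$ embeds in $\Nor(\prod_jG_j)$.
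\end{proof}

\begin{remark}
The idea of shrinking an algebra by unary polynomials until a Mal'tsev operation appears comes from tame congruence theory. Hobby and McKenzie use it to represent the congruence lattices of finite algebras in congruence modular varieties by permuting congruences (\cite[Chapter~8]{HM}). Lemmas~\ref{lem:central} and~\ref{lem:local} take the place of their minimal sets, whose existence depends on finiteness.
\end{remark}

A variety with at least one constant is \emph{pronormal} in the sense of \cite[Section~6]{MM} if every surjective homomorphism is the pushout of its ideal. Equivalently, every congruence is generated by those of its pairs $(x,c)$ in which $c$ is the value of a constant term. Ideals and congruences then form isomorphic lattices.

\begin{corollary}
The ideals of any algebra in a pronormal variety satisfy every law of normal subgroups.
\end{corollary}
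\begin{proof}
We recall the standard argument for congruence modularity. In the free algebra on $x,y$, the congruence generated by $(x,y)$ is generated by pairs $(s_j(x,y),c_j)$, where the $c_j$ are constant terms. Hence, for a congruence $\gamma$ on any algebra, $u\mathrel\gamma v$ holds if and only if $s_j(u,v)\mathrel\gamma c_j$ for all $j$.

By \cite{Gumm}, a variety is congruence modular if and only if it satisfies the shifting lemma: whenever $\alpha\wedge\beta\le\gamma$, $(u,v),(u',v')\in\alpha$, $(u,u'),(v,v')\in\beta$ and $(u,v)\in\gamma$, one has $(u',v')\in\gamma$. Under these hypotheses $s_j(u,v)$ and $s_j(u',v')$ are $\beta$-related, and both are $\alpha$-related to $c_j$. Thus $s_j(u',v')\mathrel\gamma s_j(u,v)\mathrel\gamma c_j$ for all $j$, and so $u'\mathrel\gamma v'$. Theorem~\ref{thm:modular} now applies.
\end{proof}

\section{Permuting equivalence relations}
\label{sec:permuting}

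The modular law, the Arguesian law and the higher Arguesian laws of \cite{Haiman} hold in every lattice of permuting equivalence relations. In this section we exhibit a law of normal subgroups which does not. Its shape is inspired by the identity of P\'alfy and Szab\'o (\cite{PS}), which holds in abelian groups but not in all groups.

Take variables $x_1,\dots,x_5,y_1,\dots,y_5$. For $I\subseteq\{1,\dots,5\}$, put
\[
t_I=\bigvee_{i\in I}y_i\ \vee\ \bigvee_{i\notin I}x_i.
\]

\begin{theorem}
\label{thm:permuting}
The identity
\begin{equation}
\label{eq:law}
\bigwedge_{i=1}^5(x_i\vee y_i)\ \le\ t_{\{1\}}\vee\bigwedge_{|I|=2}t_I
\end{equation}
is a law of normal subgroups, but fails in a lattice of pairwise permuting equivalence relations on a finite set.
\end{theorem}
\begin{proof}
Let $x_i,y_i$ be normal subgroups of a group and let $g$ belong to the left-hand side. Write $g=g_ih_i$ with $g_i\in x_i$ and $h_i\in y_i$, and set $g'=g_1g_2g_3g_4g_5g^{-2}$. Modulo $t_I$, the element $g_i$ is equal to $g$ if $i\in I$ and to $1$ otherwise, so that $g'$ is equal to $g^{|I|-2}$. Hence $g'\in t_I$ whenever $|I|=2$, and $gg'\in t_{\{1\}}$. This proves \eqref{eq:law}.

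For the second claim it suffices to find a lattice of pairwise permuting subgroups of a finite group in which \eqref{eq:law} fails. The partitions into left cosets then give an isomorphic lattice of permuting equivalence relations.

\begin{enumerate}[Step 1., leftmargin=*]
\item Identify the subsets of $\{1,\dots,5\}$ with the points of $\F^5$. Let $V$ be the space of affine functions on $\F^5$, with basis $1,z_1,\dots,z_5$, where $z_i(I)=1$ if and only if $i\in I$. Let $P$ be the set of the ten two-element subsets. We write $\bar v\in\F^P$ for the restriction of $v\in V$ to $P$, and $\bar V$ for the space of these restrictions. The function $c_0+\sum c_iz_i$ vanishes on $P$ exactly when $c_0=0$ and $c_1=\dots=c_5$. The kernel of restriction is thus $\{0,w\}$, where $w=z_1+\dots+z_5$. We need the following fact.
\begin{quote}
$(*)$ If $1,\bar u,\bar v$ are linearly independent, then $(\bar u,\bar v)\colon P\to\F^2$ is surjective.
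\end{quote}
Indeed, the subsets of even size form a four-dimensional space, on which each fibre of $(u,v)$ consists of four points with sum zero. The even subsets outside $P$ are the empty set and the five subsets of size four, and no four of these have sum zero.

\item Equip $\F^P$ with pointwise multiplication and with the form $\gen{a,a'}=\sum_{I\in P}a(I)a'(I)$. For $\bar v\in\bar V$, define a subspace $B(\bar v)\subseteq\F^P$ by $B(0)=0$, $B(1)=\bar V^\perp$ and, for non-constant $\bar v$,
\[
B(\bar v)=\{a\mid \supp a\subseteq\supp\bar v,\ \gen{a,1}=0\}.
\]
Let $\bar u,\bar v$ be a basis of a two-dimensional subspace $U\subseteq\bar V$. We claim that
\begin{equation}
\label{eq:sum}
B(\bar u)+B(\bar v)=
\begin{cases}
\{a\mid\supp a\subseteq\supp\bar u\cup\supp\bar v,\ \gen{a,1}=0\}&\text{if }1\notin U,\\
U^\perp&\text{if }1\in U.
\end{cases}
\end{equation}
The first case holds because the two supports meet, by $(*)$. If $\bar v=1+\bar u$, the supports are complementary and the formula is immediate. Finally, if $\bar v=1$, the orthogonal complement of $B(\bar u)+B(1)$ consists of the functions in $\bar V$ which are constant on $\supp\bar u$. By $(*)$, these are exactly the elements of $U$.

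The right-hand side of \eqref{eq:sum} depends only on $U$. Hence
\begin{equation}
\label{eq:subadd}
B(\bar u+\bar v)\subseteq B(\bar u)+B(\bar v),
\end{equation}
and this also holds, trivially, when $\bar u$ and $\bar v$ are dependent.

\item Consider the quadratic form
\[
Q\Bigl(c_0+\sum c_iz_i\Bigr)=c_1c_2+c_1c_3+c_2c_3
\]
on $V$, with alternating polar form $\beta(u,v)=Q(u+v)+Q(u)+Q(v)$. Both $1$ and $w$ lie in the radical of $\beta$, and
\[
Q(z_i)=Q(1+z_i)=0,\qquad Q(w)=1.
\]
Since $V/\{0,w\}$ embeds in $\F^P$, we can choose a linear map $h\colon V\to\F^P$ such that $h(1)=h(w)=0$ and $\gen{h(u),\bar v}=\beta(u,v)$ for all $u,v$. The expression $\bar v\,h(u)$ is bilinear, so
\[
(u,a)(v,a')=(u+v,\ a+a'+\bar v\,h(u))
\]
defines a group structure on $V\times\F^P$. The set
\[
G=\{(v,a)\mid\gen{a,1}=Q(v)\}
\]
is a subgroup. We identify each $B(\bar v)$ with the central subgroup $\{0\}\times B(\bar v)$ of $G$.

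The commutator of $(u,a)$ and $(v,a')$ is $(0,\kappa(u,v))$, where $\kappa(u,v)=\bar v\,h(u)+\bar u\,h(v)$. We claim that
\begin{equation}
\label{eq:comm}
\kappa(u,v)\in B(\bar u)+B(\bar v).
\end{equation}
The map $\kappa$ is bilinear and alternating, and depends only on $\bar u$ and $\bar v$. It therefore vanishes if they are dependent, and otherwise depends only on their span $U$. We apply \eqref{eq:sum}. If $1\notin U$, the claim holds because $\kappa(u,v)$ has the required support and $\gen{\kappa(u,v),1}=\beta(u,v)+\beta(v,u)=0$. If $1\in U$, we may assume that $v=1$. Then $\kappa(u,1)=h(u)$, which is orthogonal to both $1$ and $\bar u$.

Let $L$ be the set of subgroups $S\le G$ such that $B(\bar v)\subseteq S$ whenever $(v,a)\in S$. It is closed under intersections. For $S,T\in L$, we have $ST=TS$ by \eqref{eq:comm}, and $ST\in L$ by \eqref{eq:subadd}. Thus $L$ is a lattice of pairwise permuting subgroups.

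\item For $v\in V$ with $\bar v$ non-constant, the set
\[
S(v)=\{(u,a)\in G\mid u\in\{0,v\},\ \supp a\subseteq\supp\bar v\}
\]
is a member of $L$. Take $x_i=S(z_i)$ and $y_i=S(1+z_i)$. Since $Q(z_i)$, $Q(1+z_i)$ and $\beta(z_i,1+z_i)$ all vanish, the two factors in
\[
(1,0)=(z_i,0)\,\bigl(1+z_i,\ (1+\bar z_i)h(z_i)\bigr)
\]
belong to $x_i$ and $y_i$, respectively. So $(1,0)$ lies in the left-hand side of \eqref{eq:law}.

For $I\in P$, the elements $(v,a)\in G$ with $v(I)=a(I)=0$ form a subgroup, which contains $t_I$. An element of $\bigwedge_{|I|=2}t_I$ is therefore of the form $(v,0)$, with $v\in\{0,w\}$ and $Q(v)=0$. As $Q(w)=1$, this meet is trivial, and the right-hand side of \eqref{eq:law} is $t_{\{1\}}$. Every $(v,a)\in t_{\{1\}}$ satisfies $v(\{1\})=0$, and hence $(1,0)\notin t_{\{1\}}$.\qedhere
\end{enumerate}
\end{proof}

Combining this with Theorems~\ref{thm:maltsev} and~\ref{thm:modular}, we obtain the following.

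\begin{corollary}
There is a finite lattice of permuting equivalence relations which belongs to no modular congruence variety and cannot be embedded in $\Eq(X)$ for any object $X$ of a regular Mal'tsev category. In particular, the classes $\mathcal N$ and $\mathcal L$ generate different varieties.
\end{corollary}

\section{Forgetful functors to groups}
\label{sec:loop}

We finally show that homomorphic images are needed in Corollary~\ref{cor:largest}, already for the semi-abelian variety of loops. We write $\Nor(E)$ for the lattice of normal subloops of a loop $E$, that is, of kernels of homomorphisms with domain $E$. It is isomorphic to $\Con(E)$.

The example is built from the code loops of Griess (\cite{Griess}), and is a cubic analogue of the group used by Kiss and P\'alfy (\cite{KP}). Squaring is a cubic map in a code loop, but a quadratic one in the corresponding groups. We shall see that the lattice of normal subloops detects this difference.

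Let now $V=\F^4$, with coordinates $x_1,\dots,x_4$ and standard basis $e_1,\dots,e_4$. Let $\mathcal P$ be the space of polynomial functions $V\to\F$ of degree at most three which vanish at $0$, and let $\mathcal Q\subseteq\mathcal P$ consist of those of degree at most two. We write
\[
\Delta_v\lambda(x)=\lambda(x+v)+\lambda(x),\qquad \mathcal P_v=\{\lambda\in\mathcal P\mid\Delta_v\lambda=0\}.
\]

\begin{lemma}
\label{lem:cubic}
A linear map $\pi\colon\mathcal P\to\mathcal Q$ such that $\pi(\mathcal P_v)\subseteq\mathcal P_v$ for all $v\in V$ vanishes on linear forms.
\end{lemma}
\begin{proof}
For every linear form $\ell$, the hypothesis gives $\pi\ell\in\{0,\ell\}$. By linearity, $\pi$ restricts either to zero or to the identity on linear forms. Assume the latter. We shall twice use the fact that a linear functional on the affine functions of a finite-dimensional space is evaluation at a point, provided that it sends the constant $1$ to $1$.

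For $v\ne0$, the operator $\Delta_v$ maps $\mathcal Q$ onto the affine functions on $V/\gen v$. The functional $\lambda\mapsto(\pi\lambda)(v)$ vanishes on its kernel, and takes the value $1$ on a linear form $\ell$ with $\Delta_v\ell=1$. So there is a point $o_v$ such that
\[
(\pi\lambda)(v)=\Delta_v\lambda(o_v)\qquad\text{for all }\lambda\in\mathcal Q.
\]
Let $\xi$ be a linear form vanishing at distinct non-zero vectors $u,v$, and choose a linear form $\ell$ with $\ell(u)=\ell(v)=1$. Then $\lambda=\ell\xi$ belongs to $\mathcal P_{u+v}$, so $(\pi\lambda)(u)=(\pi\lambda)(v)$. This says that $\xi(o_u)=\xi(o_v)$. The value $\xi(o_v)$, for $0\ne v\in\ker\xi$, thus depends only on $\xi$. It is additive in $\xi$, because any two forms vanish at a common non-zero vector. It therefore equals $\xi(o)$ for a fixed point $o$, and $o_v\in o+\gen v$ for all $v\neq0$. Hence $(\pi\lambda)(v)=\lambda(o+v)+\lambda(o)$, and
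\begin{equation}
\label{eq:quadratic}
\Delta_u\Delta_v\pi\lambda=\Delta_u\Delta_v\lambda\qquad\text{for all }\lambda\in\mathcal Q.
\end{equation}

We repeat the argument one degree higher. For $\lambda\in\mathcal P$, the function $\Delta_u\Delta_v\pi\lambda$ is a constant $\beta_\lambda(u,v)$, which is bilinear in $u,v$. If $u,v$ span a plane $U$, then $\Delta_u\Delta_v$ depends only on $U$. In coordinates adapted to $u,v$, one sees that it maps $\mathcal P$ onto the affine functions on $V/U$, with kernel $\mathcal P_u+\mathcal P_v$. The functional $\lambda\mapsto\beta_\lambda(u,v)$ vanishes on this kernel. By \eqref{eq:quadratic}, there is thus a point $o_U$ such that
\[
\beta_\lambda(u,v)=\Delta_u\Delta_v\lambda(o_U)\qquad\text{for all }\lambda\in\mathcal P.
\]
Two distinct planes in the kernel of a non-zero linear form $\xi$ can be written as $U=\gen{u,v}$ and $U'=\gen{u,v'}$. Choose linear forms $\ell$ and $\ell'$ whose values at $(u,v,v')$ are $(1,0,0)$ and $(0,1,1)$. Then $\lambda=\ell\ell'\xi$ belongs to $\mathcal P_{v+v'}$, so $\beta_\lambda(u,v)=\beta_\lambda(u,v')$. This says that $\xi(o_U)=\xi(o_{U'})$. Since $\dim V=4$, any two forms vanish on a common plane. As before, we obtain a point $o'$ such that $o_U\in o'+U$ for all $U$.

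Consequently $\beta_\lambda(u,v)=\Delta_u\Delta_v\lambda(o')$ for all independent $u,v$. For $\lambda=x_1x_2x_3$, this gives
\[
\beta_\lambda(e_1,e_2+e_3)+\beta_\lambda(e_1,e_2)+\beta_\lambda(e_1,e_3)=\Delta_{e_1}\Delta_{e_2}\Delta_{e_3}\lambda(o')=1,
\]
contradicting bilinearity.
\end{proof}

We also need a standard computation with von Neumann frames (see \cite{HH}). For an abelian group $M$, we write $\Sub(M)$ for its lattice of subgroups.

\begin{lemma}
\label{lem:frame}
Let $M$ be $\F^n$ or $(\Z/4)^n$, with $n\ge3$, and let $\rho\colon\Sub(M)\to\Nor(H)$ be a lattice embedding which preserves the least and the greatest element, where $H$ is a group. Then $H$ is abelian. If $M=\F^n$, there is an isomorphism $H\cong M\otimes W$, with $W$ an $\F$-space, under which $\rho(U)=U\otimes W$ for all $U$. If $M=(\Z/4)^n$, then $2H\ne0$.
\end{lemma}
\begin{proof}
Put $E_i=\gen{e_i}$ and $C_{ij}=\gen{e_i-e_j}$. Then $H$ is the direct product of the $\rho(E_i)$, and $\rho(C_{ij})$ is a complement of both factors in $\rho(E_i)\times\rho(E_j)$. Normal subgroups with trivial intersection commute, so $\rho(E_i)$ is centralised by $\rho(E_j)\rho(C_{ij})$, which contains it. Thus $H$ is abelian.

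Each $\rho(C_{1j})$ is the graph of an isomorphism. We can therefore write $H=W^n$ in such a way that $\rho(E_i)=We_i$ and $\rho(C_{1j})=W(e_1-e_j)$. For distinct $i,j>1$, the equality $C_{ij}=(C_{1i}+C_{1j})\cap(E_i+E_j)$ gives $\rho(C_{ij})=W(e_i-e_j)$. Likewise, the equality
\[
\gen{e_1-2e_2}=\Bigl(\bigl((C_{12}+E_3)\cap(C_{13}+E_2)\bigr)+C_{23}\Bigr)\cap(E_1+E_2)
\]
gives $\rho\gen{e_1-2e_2}=W(e_1-2e_2)$. Comparing with $\rho(E_1)$, we see that $2W=0$ if and only if $2M=0$.

Finally, the $E_i$ and $C_{ij}$ generate $\Sub(\F^n)$. Indeed, if $x$ has at least three non-zero coordinates, two of them at $i$ and $j$, then $\gen x=\gen{x+e_i,e_i}\cap\gen{x+e_j,e_j}$. The homomorphisms $\rho$ and $U\mapsto U\otimes W$ agree on these generators, and hence coincide.
\end{proof}

\begin{theorem}
\label{thm:loop}
There is a loop $E$ of order $2^{18}$ such that $\Nor(E)$ cannot be embedded in the lattice of normal subgroups of any group.
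\end{theorem}
\begin{proof}
We construct $E$ and some of its normal subloops, and then show that an embedding would contradict Lemma~\ref{lem:cubic}.

\begin{enumerate}[Step 1., leftmargin=*]
\item Let $\lambda$ be an $\F$-valued function on an $\F$-space, with $\lambda(0)=0$. A \emph{factor set} for $\lambda$ is an $\F$-valued function $c$ of two vectors such that
\begin{gather*}
c(u,0)=c(0,u)=0,\qquad c(u,u)=\lambda(u),\qquad c(u,v)+c(v,u)=\Delta_u\Delta_v\lambda(0),\\
c(u,v)+c(u+v,w)+c(v,w)+c(u,v+w)=\Delta_u\Delta_v\Delta_w\lambda(0).
\end{gather*}
These conditions are linear in $(\lambda,c)$ and stable under precomposition with linear maps. By direct substitution, the monomials $x_i$, $x_ix_j$ and $x_ix_jx_k$, with distinct indices, have the factor sets
\[
u_iv_i,\qquad u_iv_j,\qquad u_iv_jv_k+v_iu_jv_k+v_iv_ju_k.
\]
A factor set for $0$ is a cocycle whose extension is an abelian group of exponent two, and hence splits. So two factor sets for the same function differ by $\varphi(u+v)+\varphi(u)+\varphi(v)$, for some function $\varphi$ with $\varphi(0)=0$.

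Extend the above choices linearly to a factor set $c_\lambda$ for each $\lambda\in\mathcal P$. Let $A$ be the dual space of $\mathcal P$, which has dimension $14$, and regard each $\lambda\in\mathcal P$ also as a functional $\hat\lambda$ on $A$. Define $c\colon V\times V\to A$ by $\hat\lambda\circ c=c_\lambda$. Let $E$ be the loop on $V\times A$ with multiplication
\[
(u,a)(v,a')=(u+v,\ a+a'+c(u,v)).
\]

\item Every subspace of $A=\{0\}\times A$ is a normal subloop, and $E/A\cong V$. If $B_0\subseteq A$ is the annihilator of the linear forms, then $E/B_0\cong(\Z/4)^4$.

For $v\ne0$, let $B_v\subsetneq A$ be the annihilator of $\mathcal P_v$, and choose a basis $\lambda_1,\dots,\lambda_7$ of $\mathcal P_v$. Each $\lambda_j$ is a function on the three-dimensional space $V/\gen v$, where it has a factor set $c'_j$. On $V$, the factor sets $c'_j$ and $c_{\lambda_j}$ differ by the coboundary of some $\varphi_j$. Hence
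\[
(u,a)\longmapsto\bigl(u+\gen v,\ (\hat\lambda_j(a)+\varphi_j(u))_j\bigr)
\]
is a homomorphism from $E$ to the loop defined on $(V/\gen v)\times\F^7$ by the $c'_j$. Its kernel $S_v$ satisfies
\[
S_v\wedge A=B_v,\qquad S_v\vee A=\gen v\times A.
\]

\item Suppose that $\rho\colon\Nor(E)\to\Nor(G)$ is an embedding. Replacing $G$ by a subquotient, we may assume that $\rho$ preserves the least and the greatest element. Put $Z=\rho(A)$. By Lemma~\ref{lem:frame}, we may write
\[
G/Z=V\otimes W,\qquad Z=A\otimes W',
\]
with $\rho(U\times A)/Z=U\otimes W$ and $\rho(B)=B\otimes W'$ for all subspaces $U\subseteq V$ and $B\subseteq A$. By the same lemma, $G/\rho(B_0)$ is abelian and contains an element whose square is non-trivial.

We show that $Z$ is central. Conjugation by $g\in G$ preserves every $B\otimes W'$. Taking for $B$ the coordinate lines and the diagonals between them, we see that it acts on $Z$ as $\mathrm{id}\otimes\gamma_g$, for an automorphism $\gamma_g$ of $W'$. If $g\in\rho(S_v)$, then $[g,Z]\subseteq\rho(S_v)\cap Z=B_v\otimes W'$. Since $B_v\ne A$, this forces $\gamma_g=\mathrm{id}$. The abelian group $Z$ and the subgroups $\rho(S_v)$ generate $G$, so $Z$ is central.

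\item As $Z$ is central and both $Z$ and $G/Z$ have exponent two, squaring induces a map $s\colon V\otimes W\to A\otimes W'$. Its polar form is the commutator, which is bilinear. The abelian group $G/\rho(B_0)$ is generated by the images of $Z$ and of the lifts of the tensors $v\otimes w$. Hence $s(v\otimes w)\notin B_0\otimes W'$ for some $v$ and $w$. We can therefore fix $w\in W$ and a linear functional $\eta$ on $W'$ such that the linear map
\[
\pi\colon\mathcal P\to\mathcal Q,\qquad(\pi\lambda)(u)=(\hat\lambda\otimes\eta)\bigl(s(u\otimes w)\bigr),
\]
is non-zero on some linear form.

For $v\ne0$, the element $v\otimes w$ has a lift $g\in\rho(S_v)$. For any $g'\in G$, the squares of $gg'$ and $g'$ then agree modulo $\rho(S_v)\cap Z=B_v\otimes W'$. Thus $(\pi\lambda)(u+v)=(\pi\lambda)(u)$ for all $u\in V$ and $\lambda\in\mathcal P_v$. This contradicts Lemma~\ref{lem:cubic}.\qedhere
\end{enumerate}
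\end{proof}

\begin{corollary}
There is no regular conservative functor from the category of loops, or even of finite loops, to the category of groups.
\end{corollary}
\begin{proof}
A regular functor $U$ preserves equivalence relations, their intersections and their composites. It therefore induces a lattice homomorphism $\Con(E)\to\Con(U(E))$. If $U$ is conservative, it preserves strict inclusions of subobjects, and this homomorphism is injective.
\end{proof}

\begin{corollary}
There is a lattice quasi-identity which holds for the normal subgroups of every group but fails for the ideals of an object in a semi-abelian variety. Moreover, the class $\mathcal N$ is not closed under homomorphic images.
\end{corollary}
\begin{proof}
The class $\mathcal N$ is closed under products and sublattices, and does not contain $\Nor(E)$. Hence there are two distinct elements of $\Nor(E)$ which are identified by every homomorphism to a member of $\mathcal N$. The required quasi-identity has one variable for each element of the finite lattice $\Nor(E)$, and states that its join and meet tables imply the equality of these two. The second claim follows from Corollary~\ref{cor:largest}, applied to $E$.
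\end{proof}

\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{BB} F.~Borceux and D.~Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Mathematics and its Applications 566, Kluwer, 2004.

\bibitem{BJ} D.~Bourn and Z.~Janelidze, Approximate Mal'tsev operations, \emph{Theory Appl. Categ.} 21 (2008), 152--171.

\bibitem{BGJLW} J.~Brakensiek, V.~Guruswami, B.~M.~P.~Jansen, V.~Lagerkvist and M.~Wahlstr\"om, The richness of CSP non-redundancy, arXiv preprint, 2025.

\bibitem{CKP} A.~Carboni, G.~M.~Kelly and M.~C.~Pedicchio, Some remarks on Maltsev and Goursat categories, \emph{Appl. Categ. Structures} 1 (1993), 385--421.

\bibitem{CLP} A.~Carboni, J.~Lambek and M.~C.~Pedicchio, Diagram chasing in Mal'cev categories, \emph{J. Pure Appl. Algebra} 69 (1991), 271--284.

\bibitem{Freese} R.~Freese, Finitely based modular congruence varieties are distributive, \emph{Algebra Universalis} 32 (1994), 104--114.

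\bibitem{FHH} R.~Freese, C.~Herrmann and A.~P.~Huhn, On some identities valid in modular congruence varieties, \emph{Algebra Universalis} 12 (1981), 322--334.

\bibitem{FJ} R.~Freese and B.~J\'onsson, Congruence modularity implies the Arguesian identity, \emph{Algebra Universalis} 6 (1976), 225--228.

\bibitem{FL} R.~Freese and P.~Lipparini, Finitely based congruence varieties, \emph{Algebra Universalis} 85 (2024); arXiv:2306.14396.

\bibitem{FM} R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular varieties}, London Math. Soc. Lecture Note Ser. 125, Cambridge University Press, 1987.

\bibitem{Griess} R.~L.~Griess, Jr., Code loops, \emph{J. Algebra} 100 (1986), 224--234.

\bibitem{Gumm} H.~P.~Gumm, Geometrical methods in congruence modular algebras, \emph{Mem. Amer. Math. Soc.} 45 (1983), no.~286.

\bibitem{Haiman} M.~Haiman, Arguesian lattices which are not type-1, \emph{Algebra Universalis} 28 (1991), 128--137.

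\bibitem{Herrmann} C.~Herrmann, Some remarks on lattices of equivalences, arXiv:2507.20605, 2025.

\bibitem{HH} C.~Herrmann and A.~P.~Huhn, Lattices of normal subgroups which are generated by frames, in \emph{Lattice theory (Szeged, 1974)}, Colloq. Math. Soc. J\'anos Bolyai 14, 97--136.

\bibitem{HM} D.~Hobby and R.~McKenzie, \emph{The structure of finite algebras}, Contemporary Mathematics 76, American Mathematical Society, 1988.

\bibitem{Jacqmin} P.-A.~Jacqmin, An embedding theorem for regular Mal'tsev categories, \emph{J. Pure Appl. Algebra} 222 (2018), 1049--1068.

\bibitem{IDE} G.~Janelidze, Ideally exact categories, \emph{Theory Appl. Categ.} 41 (2024), 414--425.

\bibitem{JMT} G.~Janelidze, L.~M\'arki and W.~Tholen, Semi-abelian categories, \emph{J. Pure Appl. Algebra} 168 (2002), 367--386.

\bibitem{Jonsson} B.~J\'onsson, On the representation of lattices, \emph{Math. Scand.} 1 (1953), 193--206.

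\bibitem{KP} E.~W.~Kiss and P.~P.~P\'alfy, A lattice of normal subgroups that is not embeddable into the subgroup lattice of an abelian group, \emph{Math. Scand.} 83 (1998), 169--176.

\bibitem{MM} S.~Mantovani and M.~Messora, Conservative functors to pointed categories, arXiv:2609.27056, 2026.

\bibitem{PS} P.~P.~P\'alfy and Cs.~Szab\'o, An identity for subgroup lattices of abelian groups, \emph{Algebra Universalis} 33 (1995), 191--195.

\end{thebibliography}
\end{document}
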